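\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{nonexample}[equation]{Non-Example}
\newtheorem{convention}[equation]{Convention}
\newtheorem{rmk}[equation]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
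\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}[1]{\llbracket #1 \rrbracket}
\newcommand{\pr}[1]{\langle #1 \rangle}
\newcommand{\er}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\Fam}{Fam}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Bij}{Bij}
\DeclareMathOperator{\ix}{ix}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ob}{ob}

\title{Guillotine tilings, with applications to coherence\\ for lax bimonoidal functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove coherence theorems for lax functors between plain, braided, and symmetric bimonoidal categories. When distributivity is invertible, a computable invariant, a tiling of boxes, decides exactly which formal diagrams commute. For diagrams with nondegenerate domain it suffices to erase the functor, and this criterion extends to non-invertible distributivity under a monomorphism hypothesis. This answers the question of Johnson and Yau asking for a bimonoidal analogue of Epstein's coherence theorem.
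\end{abstract}

\tableofcontents

\section{Introduction}

This paper proves coherence theorems for lax functors between bimonoidal categories, also called rig categories. Such a functor $G$ has four constraints,
\[
Ga \oplus Gb \to G(a \oplus b), \qquad 0 \to G0, \qquad Ga \otimes Gb \to G(a \otimes b), \qquad 1 \to G1,
\]
and none of them is assumed invertible. The multiplication $\otimes$ may be plain, braided, or symmetric. We ask which diagrams, built from these constraints and the structure morphisms of the two categories, commute for every $G$.

\begin{example}\label{ex:intro}
Suppose distributivity is invertible, and write $\otimes$ as juxtaposition. Consider the following diagram.
\begin{equation}\label{eq:intro}
\begin{tikzcd}[column sep=small, cells={nodes={font=\footnotesize}}]
\begin{array}{c} Ga\,Gb\,Gx \oplus Ga\,Gc\,Gx \\ {}\oplus G(ab)\,Gy \oplus G(ac)\,Gy \end{array} \ar[r] \ar[d]
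& \begin{array}{c} G(ab)\,Gx \oplus G(ab)\,Gy \\ {}\oplus G(ac)\,Gx \oplus G(ac)\,Gy \end{array} \ar[d] \\
Ga\,G(b \oplus c)\,Gx \oplus G(ab \oplus ac)\,Gy \ar[d]
& G(ab)\,G(x \oplus y) \oplus G(ac)\,G(x \oplus y) \ar[d] \\
G(a(b \oplus c))\,Gx \oplus G(a(b \oplus c))\,Gy \ar[r]
& G(a(b \oplus c))\,G(x \oplus y)
\end{tikzcd}
\end{equation}
The arrows reorder summands, extract common factors, and apply constraints of $G$. The two composites combine the four summands in different pairs, and they use the additive and multiplicative constraints in different orders.

Now erase every $G$ and replace its constraints by identities. The domain becomes
\[
abx \oplus acx \oplus aby \oplus acy.
\]
Both composites match each of these monomials with the same monomial of $a(b \oplus c)(x \oplus y)$, and neither reorders any factors. By Theorem~\ref{thm:main} below, this is enough to conclude that \eqref{eq:intro} commutes.
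\end{example}

\subsection*{General overview}

An expression such as $G(a \oplus b) \otimes G(x \oplus y)$ may be pictured as a box. It has one direction for each occurrence of $G$, and its side in that direction is the set of monomials inside that occurrence. The additive constraint glues two boxes that agree in all directions but one. The multiplicative constraint flattens two directions into one. A formal composite therefore describes how the boxes of its codomain are tiled by those of its domain. Each such tiling can be taken apart by successive \emph{guillotine} cuts, which run across a whole box.

We show that a formal composite depends only on this tiling, and not on the order of the cuts. Boxes with an empty side, which come from $G0$, must be kept as part of the data.

\subsection*{Main applications}

The statements use the following terms, which are defined in Sections~\ref{sec:bimonoidal} and~\ref{sec:formal}.
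\begin{itemize}
\item A bimonoidal category is \emph{tight} if its distributors are invertible. \emph{Flatness} is a weaker condition, requiring certain morphisms built from distributors to be monomorphisms.
\item A \emph{$G$-path} $p \colon P \to Q$ is a formal composite of structure morphisms and constraints. It is \emph{forward} if it uses no inverse of a distributor.
\item The \emph{erasure} $\er{p} \colon \er{P} \to \er{Q}$ is obtained by deleting $G$ and its constraints.
\item The \emph{distortion} $\dist{\er{p}}$ consists of the induced bijection of monomials and the induced permutation or braid of the variables in each monomial.
\item The domain $P$ is \emph{nondegenerate} if, for each $GA$ occurring in $P$, some monomial of $A$ contains a variable.
\end{itemize}

\begin{thm}[Bimonoidal Functor Coherence]\label{thm:main}
Suppose $G \colon \C \to \D$ is a lax plain, braided, or symmetric bimonoidal functor. Suppose $p, p' \colon P \to Q$ are $G$-paths such that $P$ is nondegenerate and $\dist{\er{p}} = \dist{\er{p'}}$. Then $p$ and $p'$ have the same value in $\D$ in each of the following cases.
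\begin{enumerate}
\item\label{it:tight} The categories $\C$ and $\D$ are tight.
\item\label{it:flat} The functor $G$ is flat, and $p$ and $p'$ are forward.
\end{enumerate}
\end{thm}

Equality of distortions is necessary for such a conclusion, since $\dist{\er{p}}$ is itself the value of $p$ for an identity functor. In the following case it is automatic. Call an expression \emph{regular} if none of its monomials repeats a variable and no two of its monomials have the same set of variables.

\begin{cor}[Regular Domains]\label{cor:regular}
In the plain and symmetric cases, suppose $P$ is nondegenerate and $\er{P}$ is regular. Then, under either hypothesis of Theorem~\ref{thm:main}, any two $G$-paths $P \to Q$ have the same value.
\end{cor}

\subsection*{Main technical result}

Erasure loses information when the domain is degenerate. In Section~\ref{sec:boxes} we construct one explicit lax bimonoidal functor $\Gamma$, whose codomain is a category of finite families of boxes. The value of a $G$-path $p$ for $\Gamma$ is called its \emph{profile} and denoted $\pr{p}$. The next result places no restriction on domains or codomains.

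\begin{thm}[Completeness of Profiles]\label{thm:complete}
In each of the plain, braided, and symmetric cases, the following are equivalent for $G$-paths $p, p' \colon P \to Q$.
\begin{itemize}
\item[\textup{(A)}] The paths $p$ and $p'$ have the same value for every lax bimonoidal functor between tight bimonoidal categories and every assignment of the variables.
\item[\textup{(B)}] The profiles $\pr{p}$ and $\pr{p'}$ are equal.
\end{itemize}
These conditions are decidable. If $P$ is nondegenerate, they are also equivalent to the following.
\begin{itemize}
\item[\textup{(C)}] The distortions $\dist{\er{p}}$ and $\dist{\er{p'}}$ are equal.
\end{itemize}
\end{thm}
\begin{proof}
Condition (A) implies (B) because $\Gamma$ is a functor of the kind named in (A), by Lemma~\ref{lem:Gamma}. The converse is Theorem~\ref{thm:profile}. Decidability is explained in Remark~\ref{rmk:decidable}, and the equivalence of (B) and (C) is Proposition~\ref{prop:erasure}.
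\end{proof}

Theorem~\ref{thm:complete} contains case~(\ref{it:tight}) of Theorem~\ref{thm:main}. Case~(\ref{it:flat}) needs a further argument, given in Section~\ref{sec:flat}. We do not give a criterion for diagrams that have both a degenerate domain and non-invertible distributivity.

\subsection*{Relation to literature}

Coherence for lax monoidal functors begins with Epstein \cite{Eps}, who works without units. Units are treated by Lewis \cite{Lew} and by Malkiewich and Ponto \cite{MP}. Our nondegeneracy condition is the bimonoidal counterpart of the condition in \cite{MP} that each occurrence of the functor contain a nontrivial object. Coherence for symmetric bimonoidal categories is due to Laplaza \cite{LapA,LapB}. Corrected proofs, and the plain and braided versions, are due to Yau \cite[Volumes I and II]{JY}. The problem of extending Epstein's theorem to symmetric and braided bimonoidal functors is one of the open questions in \cite[Appendix III.A]{JY}. Lax functors of this kind occur, for example, in the ring completion of Baas, Dundas, Richter, and Rognes \cite{BDRR}; see also \cite{Elg}.

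Gurski and Johnson \cite{GJ} show that commutativity of formal diagrams for a \emph{pseudo}morphism of algebras over a finitary 2-monad can be checked after replacing its constraints by identities. They call this operation dissolution, and our erasure is the same operation for bimonoidal functors. Their theorem requires invertible constraints. For lax functors the conclusion can fail, as Lewis's two maps $G1 \to G1 \otimes G1$ show. The following failure involves both monoidal structures at once.

\begin{nonexample}\label{nonex:intro}
There are two $G$-paths
\[
G0 \otimes Gx \longrightarrow (G0 \otimes Gx) \oplus (G0 \otimes Gx) \cong G0 \otimes (Gx \oplus Gx) \longrightarrow G0 \otimes G(x \oplus x).
\]
Each creates one new summand by means of $0 \cong 0 \otimes Gx \to G0 \otimes Gx$, and they differ in whether it is placed second or first. Their erasures have no monomials, so their distortions agree.

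Take $G$ to be the forgetful functor from abelian groups, with direct sum and tensor product, to sets, with disjoint union and cartesian product. Its additive constraint is given by the two inclusions, and its multiplicative constraint by elementary tensors. The two paths send $(0,\xi)$ to $(0,(\xi,0))$ and to $(0,(0,\xi))$, respectively.
\end{nonexample}

Two ingredients of the proof are adapted from elsewhere. Our category of boxes is a lax morphism classifier in the sense of \cite{BKP}; for its explicit form compare \cite{Her,EM09,Web}. The exchange of two guillotine cuts is familiar from higher-dimensional Thompson groups \cite{Brin} and from tensor products of free operads \cite{BD}. Here it has to be combined with empty boxes and with the multiplicative constraints.

\subsection*{Outline}

Part I fixes definitions and recalls coherence for bimonoidal categories. Part II proves that profiles form a complete invariant: Section~\ref{sec:boxes} defines them, Section~\ref{sec:tilings} shows that a tiling has a well-defined value, and Section~\ref{sec:evaluation} assembles these values into a functor. Part III treats erasure in Section~\ref{sec:erasure}, non-invertible distributivity in Section~\ref{sec:flat}, and examples in Section~\ref{sec:examples}.

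\section*{Part I: Background}

\section{Bimonoidal categories and functors}\label{sec:bimonoidal}

\begin{convention}
We fix one of three variants: plain, braided, or symmetric. The words \emph{monoidal} and \emph{bimonoidal} refer to that variant, except that additive structures are always symmetric. Monoidal functors are lax unless they are called strong or strict.

Let $\Lambda_m$ be the trivial group, the braid group, or the symmetric group on $m$ strands, according to the variant. We write $\gamma_1 + \dots + \gamma_n$ for block sums. A \emph{cabling} of $\beta \in \Lambda_m$ replaces each strand by a given number of parallel strands.
\end{convention}

\begin{defn}
A \emph{bimonoidal category} has a symmetric monoidal structure $(\oplus,0)$, a monoidal structure $(\otimes,1)$, natural \emph{zero isomorphisms} $\lambda^\bullet \colon 0 \otimes a \to 0$ and $\rho^\bullet \colon a \otimes 0 \to 0$, and natural monomorphisms
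\[
\delta^l \colon a(b \oplus c) \to ab \oplus ac, \qquad \delta^r \colon (a \oplus b)c \to ac \oplus bc
\]
called \emph{distributors}. These satisfy the axioms of \cite[Chapters I.2 and II.2]{JY}. A \emph{distributor in context} is an iterated sum and product of one distributor with identity morphisms. The category is \emph{tight} if its distributors are invertible, and \emph{flat} if every distributor in context is a monomorphism.
\end{defn}

\begin{defn}\label{defn:functor}
A \emph{bimonoidal functor} $G \colon \C \to \D$ is a functor with a symmetric monoidal structure $(G^\oplus_2,G^\oplus_0)$ for $\oplus$ and a monoidal structure $(G^\otimes_2,G^\otimes_0)$ for $\otimes$. They are required to satisfy the equations
\begin{align}
G\delta^r \circ G^\otimes_2 \circ (G^\oplus_2 \otimes 1) &= G^\oplus_2 \circ (G^\otimes_2 \oplus G^\otimes_2) \circ \delta^r
&& \text{on } (Ga \oplus Gb) \otimes Gc, \label{eq:dist}\\
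G\lambda^\bullet \circ G^\otimes_2 \circ (G^\oplus_0 \otimes 1) &= G^\oplus_0 \circ \lambda^\bullet
&& \text{on } 0 \otimes Gc, \label{eq:zero}
\end{align}
and their mirror images for $\delta^l$ and $\rho^\bullet$. In the braided and symmetric variants, the mirror images follow by applying the braiding.

We call $G$ \emph{strong} if its four constraints are invertible. We call $G$ \emph{flat} if $\C$ and $\D$ are flat and, for each distributor in context $d$ of $\C$, every iterated sum and product of $Gd$ with identities is a monomorphism.
\end{defn}

Every bimonoidal functor between tight categories is flat. Flatness also holds whenever $G$, and $\oplus$ and $\otimes$ in each variable, preserve monomorphisms.

\begin{defn}
For a category $\cM$, let $\Fam(\cM)$ be its free completion under finite coproducts.
\begin{description}
\item[Objects:] An object is a family $a = (a_i)_{i \in \ix(a)}$ of objects of $\cM$, indexed by a finite set $\ix(a)$.
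\item[Morphisms:] A morphism $a \to b$ is an \emph{index function} $u \colon \ix(a) \to \ix(b)$ together with \emph{components} $a_i \to b_{u(i)}$.
\end{description}
Let $\Inj(\cM)$ and $\Bij(\cM)$ be the subcategories with the same objects and with injective, respectively bijective, index functions.

Suppose $\cM$ is monoidal. Then $\Fam(\cM)$ is a tight bimonoidal category, with $\oplus$ the disjoint union, $0$ the empty family, and $a \otimes b = (a_i \otimes b_j)_{(i,j) \in \ix(a) \times \ix(b)}$. This structure restricts to $\Inj(\cM)$ and $\Bij(\cM)$.
\end{defn}

\section{Terms, paths, and distortion}\label{sec:formal}

Fix a set $X$ of variables.

\begin{defn}
A \emph{term} over $X$ is an expression built from variables, $0$, and $1$ by means of $\oplus$ and $\otimes$. An \emph{edge} applies one structure morphism of a bimonoidal category, or its formal inverse, to a subterm. A \emph{path} is a finite, possibly empty, sequence of consecutive edges. It is \emph{forward} if it contains no inverse of a distributor.

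Given an assignment $X \to \ob \C$, each term and each forward path has a \emph{value} in $\C$. If $\C$ is tight, every path has a value.
\end{defn}

\begin{defn}\label{defn:distortion}
Let $\cW$ be the free strict monoidal category on $X$. Its objects are words in $X$, and its morphisms are the elements of the groups $\Lambda_m$ that carry one word to another \cite{ML,JS}. Put
\[
\cR = \Bij(\cW),
\]
which is a groupoid. Assign to each variable $x$ the family consisting of the single word $x$. The value $\dist{A}$ of a term $A$ in $\cR$ is its family of \emph{monomials}. The value $\dist{p}$ of a path $p$ is its \emph{distortion}.
\end{defn}

The distortion used in \cite{JY} is obtained from $\dist{p}$ by ordering the index sets and replacing each word by its length. We therefore have the following form of the theorems of Laplaza and Yau.

\begin{thm}[{\cite[Theorems I.4.4.3, I.4.5.8, and II.5.4.4]{JY}}]\label{thm:laplaza}
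Two parallel forward paths with the same distortion have the same value in every flat bimonoidal category, for every assignment of the variables.
\end{thm}

\begin{rmk}\label{rmk:expanded}
A term is \emph{expanded} if it is $0$, or a sum of one or more terms each of which is $1$ or a product of variables. By induction, every term has a forward path to an expanded term. If $A$ and $B$ are expanded, every morphism $\dist{A} \to \dist{B}$ in $\cR$ is the distortion of a path without distributors: reorder the summands, and then the factors of each summand. Consequently, if only $B$ is expanded, every such morphism is the distortion of a forward path.
\end{rmk}

\begin{lem}\label{lem:tight}
Suppose $\D$ is a tight bimonoidal category.
\begin{enumerate}
\item\label{it:allpaths} Any two parallel paths with the same distortion have the same value in $\D$.
\item\label{it:sums} Each strong monoidal functor $F \colon \cM \to (\D,\otimes)$ extends to a strong bimonoidal functor $\Bij(\cM) \to \D$ sending $(a_i)$ to $\bigoplus_i Fa_i$.
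\end{enumerate}
\end{lem}
\begin{proof}
For each term $A$, choose a forward path $n_A$ to an expanded term. Suppose $e \colon A \to B$ is a forward edge. Remark~\ref{rmk:expanded} and Theorem~\ref{thm:laplaza} give a path $r$ without distributors such that $e = n_B^{-1} r\, n_A$ in both $\D$ and $\cR$. Paths without distributors are closed under composition and inversion, so the same holds for every path $e$. Applying Theorem~\ref{thm:laplaza} to the resulting paths $r$ proves~(\ref{it:allpaths}).

For~(\ref{it:sums}), choose an ordered and bracketed sum of each finite family in $\D$. Take the empty sum to be $0$ and the sum of one object to be that object. This defines a functor $\Bij(\D) \to \D$, with invertible constraints given by regrouping and distributing sums. Each bimonoidal functor axiom compares two paths with the same distortion, so it holds by~(\ref{it:allpaths}). Precompose with the strong bimonoidal functor $\Bij(\cM) \to \Bij(\D)$ that applies $F$ to each member of a family.
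\end{proof}

A \emph{canonical isomorphism} in a tight category is the value of a path whose distortion is clear from context. By Lemma~\ref{lem:tight}, the choice of path does not matter.

\begin{defn}
Introduce a \emph{symbol} $GA$ for each term $A$ over $X$. A \emph{$G$-term} is a term over the set of these symbols. A \emph{$G$-path} is a finite sequence of consecutive edges of the following three kinds.
\begin{description}
\item[Outer edges:] These are the edges between terms over the set of symbols.
\item[Inner edges:] These replace one occurrence of $GA$ by $GB$, along an edge $A \to B$.
\item[Constraint edges:] These replace one subterm $GA \oplus GB$, $0$, $GA \otimes GB$, or $1$ by the symbol $G(A \oplus B)$, $G0$, $G(A \otimes B)$, or $G1$, respectively.
\end{description}
A $G$-path is \emph{forward} if its inner and outer edges are. The \emph{erasure} $\er{P}$ of a $G$-term replaces each symbol $GA$ by $A$. The erasure $\er{p}$ of a $G$-path does the same and omits the constraint edges. A $G$-term is \emph{nondegenerate} if $\dist{A}$ contains a nonempty word for each symbol $GA$ occurring in it.

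An \emph{interpretation} is a bimonoidal functor $G \colon \C \to \D$ together with an assignment $X \to \ob \C$. It gives a value in $\D$ to each $G$-term and each forward $G$-path. If $\C$ and $\D$ are tight, it gives a value to every $G$-path.
\end{defn}

\begin{lem}\label{lem:transport}
Suppose $(G \colon \C \to \D,\ v)$ and $(G' \colon \C' \to \D',\ v')$ are interpretations in tight categories. Suppose $E \colon \C' \to \C$ and $U \colon \D' \to \D$ are strong bimonoidal functors such that $Ev' = v$, and $UG' = GE$ as bimonoidal functors. Write $v$ and $v'$ also for values. Then there are isomorphisms $\theta_P \colon v(P) \to Uv'(P)$ such that
\[
\theta_Q \circ v(p) = Uv'(p) \circ \theta_P \qquad \text{for every $G$-path } p \colon P \to Q.
\]
\end{lem}
\begin{proof}
For a term $A$ over $X$, the constraints of $E$ define $\theta_A \colon v(A) \to Ev'(A)$ by induction. Put $\theta_{GA} = G\theta_A$, and extend to $G$-terms using the constraints of $U$. It suffices to check the equation for one edge. By naturality of the constraints, we may ignore the context surrounding that edge. For inner and outer edges, the equation follows from the bimonoidal functor axioms for $E$ and $U$, respectively. For constraint edges, it follows from naturality and the equality of the constraints of $UG'$ and $GE$.
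\end{proof}

\section*{Part II: Guillotine tilings}

\section{Boxes and profiles}\label{sec:boxes}

We first recall the classifier for lax monoidal functors; compare \cite{Her,EM09,Web}. Associativity and unit isomorphisms for $\otimes$ are suppressed.

\begin{defn}\label{defn:L}
Suppose $\cM$ is a monoidal category. The strict monoidal category $L\cM$ is given as follows.
\begin{description}
\item[Objects:] An object is a finite list $\ba = [a_1,\dots,a_m]$ of objects of $\cM$.
\item[Morphisms:] A morphism $\ba \to [b_1,\dots,b_n]$ is represented by
\begin{itemize}
\item an element $\beta \in \Lambda_m$,
\item a division of the permuted list $\beta\ba$ into consecutive blocks $\ba^1,\dots,\ba^n$ of lengths $m_t \ge 0$, and
\item morphisms $f_t \colon \bigotimes \ba^t \to b_t$ in $\cM$.
\end{itemize}
Representatives with the same block lengths are identified by the relation
\begin{equation}\label{eq:L-relation}
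\bigl( (\gamma_1 + \dots + \gamma_n)\beta,\ (f_t) \bigr) \sim \bigl( \beta,\ (f_t \circ \gamma_t) \bigr), \qquad \gamma_t \in \Lambda_{m_t}.
\end{equation}
On the right, $\gamma_t$ acts by the braiding or symmetry of $\cM$.
\item[Composition:] The composite of $(\beta,(f_t))$ followed by $(\beta',(f'_r))$ is $\bigl(\beta''\beta,\ (f'_r \circ \bigotimes_t f_t)\bigr)$. Here $\beta''$ is the cabling of $\beta'$ by the lengths $m_t$, and $t$ runs in order through the $r$th block of $\beta'\bb$.
\item[Monoidal structure:] The product is concatenation. The groups $\Lambda_m$ act by the morphisms with blocks of length one and each $f_t$ an identity.
\end{description}
\end{defn}

The assignment $a \mapsto [a]$ is a monoidal functor $\cM \to L\cM$. Its constraints
\[
\mu \colon [a,b] \to [a \otimes b] \qquad \text{and} \qquad \eta \colon [\ ] \to [1]
\]
are represented by identities of $\cM$. Each monoidal functor $K \colon \cM \to \cN$ is the composite of this one with a strong monoidal functor $\widehat{K} \colon L\cM \to \cN$, namely
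\begin{equation}\label{eq:Khat}
\widehat{K}\ba = Ka_1 \otimes \dots \otimes Ka_m, \qquad
\widehat{K}(\beta,(f_t)) = \Bigl( \bigotimes_t Kf_t \circ K_{(m_t)} \Bigr) \circ \beta.
\end{equation}
Here $K_{(m)}$ is the $m$-fold constraint of $K$. The formula respects \eqref{eq:L-relation} because $K_{(m)}$ commutes with the action of $\Lambda_m$.

\begin{defn}\label{defn:boxes}
Define
\[
\cB = L\Inj(\cW), \qquad \cB_0 = L\cR \subset \cB, \qquad \cF = \Fam(\cB).
\]
An object of $\cB$ is called a \emph{box}. Its entries, which are finite families of words, are its \emph{sides}. A morphism $f = (\beta,(f_t))$ lies in $\cB_0$ if and only if each $f_t$ has a bijective index function.

For $f \colon \ba \to \bb$, let $\im_t f \subset \ix(b_t)$ be the image of the index function of $f_t$. For $S \subset \ix(b_t)$, let $\bb(t,S)$ be the box obtained by replacing $b_t$ with its subfamily $b_t|S$, and let $\iota \colon \bb(t,S) \to \bb$ be the inclusion.
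\end{defn}

The set $\im_t f$ is unchanged by \eqref{eq:L-relation}, since the $\gamma_t$ are invertible. Inclusions of subfamilies are monomorphisms, so \eqref{eq:L-relation} also shows that $\iota$ is a monomorphism. Thus $f$ factors through $\iota$ if and only if $\im_t f \subset S$, and the factorization is then unique.

\begin{lem}\label{lem:Gamma}
There is a bimonoidal functor $\Gamma \colon \cR \to \cF$ sending $a$ to the family consisting of the single box $[a]$. Its multiplicative constraints are $\mu$ and $\eta$. The constraint $\Gamma^\oplus_2$ has as components the inclusions of $[a]$ and $[b]$ into $[a \oplus b]$, and $\Gamma^\oplus_0$ is the unique morphism from the empty family.
\end{lem}
\begin{proof}
The sum in $\cF$ is the coproduct, so each equation can be checked on one box of its domain at a time. Naturality and the axioms of the additive structure hold because the relevant morphisms of $\cR$ commute with inclusions of summands. On the box $[a,c]$, both sides of \eqref{eq:dist} are $\mu$ followed by the inclusion $[ac] \to [ac \oplus bc]$, by naturality of $\mu$. The box $[b,c]$ is similar. The domain of \eqref{eq:zero} is the empty family. The mirror images are checked in the same way.
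\end{proof}

\begin{defn}
The \emph{profile} $\pr{P}$ of a $G$-term, or $\pr{p}$ of a $G$-path, is its value for $\Gamma$ and the assignment of Definition~\ref{defn:distortion}.
\end{defn}

\begin{rmk}\label{rmk:decidable}
A profile is finite data and can be computed one edge at a time. To compare representatives $(\beta,(f_t))$ and $(\beta',(f'_t))$ with the same block lengths, note that there is at most one candidate for each $\gamma_t$ in \eqref{eq:L-relation}. It is obtained from $\beta'\beta^{-1}$ by deleting the strands outside the $t$th block. Equality of profiles therefore reduces to the word problems of the groups $\Lambda_m$, and is decidable.
\end{rmk}

\section{Tilings and their values}\label{sec:tilings}

Throughout this section and the next, suppose $\D$ is tight and $K \colon \cR \to \D$ is a bimonoidal functor. Let $\widehat{K} \colon \cB_0 \to \D$ be the strong monoidal functor \eqref{eq:Khat} associated to its multiplicative structure. Canonical isomorphisms that only reorder or regroup sums are suppressed.

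\begin{defn}\label{defn:merge}
Suppose $\bb = [b_1,\dots,b_n]$ is a box.
\begin{description}
\item[Null maps:] If $b_t$ is empty, let $z_t \colon 0 \to \widehat{K}\bb$ be the canonical isomorphism
\[
0 \cong Kb_1 \otimes \dots \otimes 0 \otimes \dots \otimes Kb_n
\]
followed by $K^\oplus_0$ in position $t$.
\item[Cuts:] A \emph{cut} $(t;S_1,S_2)$ of $\bb$ is a position $t$ together with a decomposition $\ix(b_t) = S_1 \sqcup S_2$. Either subset may be empty.
\item[Merge maps:] For such a cut, let
\[
k_t \colon K(b_t|S_1) \oplus K(b_t|S_2) \to Kb_t
\]
be $K^\oplus_2$ followed by the image under $K$ of $b_t|S_1 \oplus b_t|S_2 \cong b_t$. Let
\[
M_t \colon \widehat{K}\bb(t,S_1) \oplus \widehat{K}\bb(t,S_2) \to \widehat{K}\bb
\]
be the canonical isomorphism that extracts the common factors, followed by $k_t$ in position $t$.
\end{description}
\end{defn}

Suppose $(t;S_1,S_2)$ and $(u;T_1,T_2)$ are two cuts of $\bb$. Each induces a cut of both halves of the other; when $t = u$, one intersects the subsets. Cutting in either order gives the same four boxes, which we denote $\bb_{\ep\zeta}$ for $\ep,\zeta \in \{1,2\}$.

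The next lemma says that $\widehat{K}$ is multilinear in the sides of a box, in a sense close to that of \cite{EM06}.

\begin{lem}\label{lem:relations}
The following hold for each box $\bb$.
\begin{enumerate}
\item\label{it:zz} If $b_t$ and $b_u$ are both empty, then $z_t = z_u$. We write $z$ for this map.
\item\label{it:unit} If $S_2 = \emptyset$, then $M_t \circ (1 \oplus z) = 1$. If $S_1 = \emptyset$, then $M_t \circ (z \oplus 1) = 1$.
\item\label{it:mz} If $\bb$ has an empty side, then $M_t \circ (z \oplus z) = z$ for every cut.
\item\label{it:mm} For any two cuts, $M_t \circ (M_u \oplus M_u) = M_u \circ (M_t \oplus M_t)$ as maps $\bigoplus_{\ep,\zeta} \widehat{K}\bb_{\ep\zeta} \to \widehat{K}\bb$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider first the equations that involve only one position $t$. The functor
\[
Kb_1 \otimes \dots \otimes (-) \otimes \dots \otimes Kb_n \colon \D \to \D
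\]
is strong symmetric monoidal for $\oplus$. Apply it to the axioms for $(K^\oplus_2,K^\oplus_0)$. The unit axioms give~(\ref{it:unit}), and hence~(\ref{it:mz}) when $b_t$ is empty. The associativity and symmetry axioms give~(\ref{it:mm}) when $t = u$.

The remaining equations involve two positions $t \ne u$; in~(\ref{it:mz}), choose $u$ with $b_u$ empty. By naturality, we can move all canonical isomorphisms to the start of each composite. Both sides then consist of a canonical isomorphism followed by the same tensor product of maps. Its factors in positions $t$ and $u$ are
\[
K^\oplus_0 \text{ and } K^\oplus_0 \text{ in (\ref{it:zz})}, \qquad
k_t \text{ and } K^\oplus_0 \text{ in (\ref{it:mz})}, \qquad
k_t \text{ and } k_u \text{ in (\ref{it:mm})}.
\]
In the first two cases the canonical isomorphisms have empty distortion. In the third, both match the four summands with the four monomials of a product of two binary sums, without reordering factors. They are therefore equal by Lemma~\ref{lem:tight}.
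\end{proof}

\begin{lem}\label{lem:push}
Suppose $f \colon \ba \to \bb$ is a morphism of $\cB_0$.
\begin{enumerate}
\item\label{it:pushz} If $\ba$ has an empty side, then so does $\bb$, and $\widehat{K}f \circ z = z$.
\item\label{it:pushm} For each cut $(s;S_1,S_2)$ of $\ba$, there are a cut $(t;T_1,T_2)$ of $\bb$ and morphisms $f^\ep \colon \ba(s,S_\ep) \to \bb(t,T_\ep)$ in $\cB_0$ such that
\[
\iota f^\ep = f\iota \qquad \text{and} \qquad \widehat{K}f \circ M_s = M_t \circ (\widehat{K}f^1 \oplus \widehat{K}f^2).
\]
\end{enumerate}
\end{lem}
\begin{proof}
The morphisms satisfying both statements are closed under composition. By Definition~\ref{defn:L}, we may therefore assume that $f$ is a concatenation of identities with one of the following: $[h]$ for a morphism $h$ of $\cR$; $\mu$; $\eta$; or a braiding of two adjacent sides or its inverse. In~(\ref{it:pushz}), let $s$ be the position of an empty side.

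If this generator does not involve position $s$, as is always so for $\eta$, keep the same subsets. The equations follow from naturality of the canonical isomorphisms. For a braiding that involves position $s$, move the cut along with that side. The equations follow from naturality of the braiding and Lemma~\ref{lem:tight}.

For $[h]$ in position $s$, let $T_\ep$ be the image of $S_\ep$, and let $f^\ep$ be given by the restriction of $h$. Statement~(\ref{it:pushm}) is naturality of $K^\oplus_2$. In~(\ref{it:pushz}), the morphism $h$ is the identity of the empty family.

Finally, suppose the generator is $\mu \colon [a_s,c] \to [a_s \otimes c]$. Put $T_\ep = S_\ep \times \ix(c)$, and let $f^\ep$ be given by $\mu$. The isomorphism
\[
(a_s|S_1 \otimes c) \oplus (a_s|S_2 \otimes c) \cong a_s \otimes c
\]
is $(\delta^r)^{-1}$ followed by the product of $a_s|S_1 \oplus a_s|S_2 \cong a_s$ with $c$. Hence \eqref{eq:dist} and naturality of $K^\otimes_2$ give
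\[
K^\otimes_2 \circ (k_s \otimes 1) \circ (\delta^r)^{-1} = k_t \circ (K^\otimes_2 \oplus K^\otimes_2).
\]
Tensoring with the other factors proves~(\ref{it:pushm}). In the same way, \eqref{eq:zero} proves~(\ref{it:pushz}). For $\mu \colon [c,a_s] \to [c \otimes a_s]$, use the mirror images of these axioms.
\end{proof}

\begin{defn}\label{defn:tiling}
A \emph{sink} on a box $\bb$ is a finite family $(f_i \colon \ba_i \to \bb)_{i \in I}$ of morphisms of $\cB$. We define \emph{derivations} $\tau$ of a sink, and their values
\[
\val \tau \colon \bigoplus_{i \in I} \widehat{K}\ba_i \to \widehat{K}\bb,
\]
by the following inductive rules.
\begin{description}
\item[(T0)] If $\bb$ has an empty side, the empty sink has a derivation with value $z$.
\item[(T1)] A sink consisting of one morphism $f$ of $\cB_0$ has a derivation with value $\widehat{K}f$.
\item[(T2)] Suppose given a cut $(t;S_1,S_2)$, a decomposition $I = I_1 \sqcup I_2$, and derivations $\tau_\ep$ of sinks $(g_i)_{i \in I_\ep}$ on $\bb(t,S_\ep)$. These form a derivation of $(\iota g_i)_{i \in I}$ with value $M_t \circ (\val \tau_1 \oplus \val \tau_2)$.
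\end{description}
Derivations of the first two kinds are \emph{atomic}. A \emph{tiling} is a sink that has a derivation. Whether a sink is a tiling does not depend on $K$.
\end{defn}

The following lemma allows any cut that separates the tiles to be made first.

\begin{lem}[Restriction]\label{lem:restriction}
Suppose $\tau$ is a derivation of a sink $(f_i)_{i \in I}$ on $\bb$. Suppose given a cut $(t;S_1,S_2)$ and a decomposition $I = I_1 \sqcup I_2$ such that $\im_t f_i \subset S_\ep$ for $i \in I_\ep$, and write $f_i = \iota g_i$ accordingly. Then the sinks $(g_i)_{i \in I_\ep}$ on $\bb(t,S_\ep)$ have derivations $\tau_\ep$ such that
\[
\val \tau = M_t \circ (\val \tau_1 \oplus \val \tau_2).
\]
If $\tau$ is atomic, then $\tau_1$ and $\tau_2$ can be chosen atomic.
\end{lem}
\begin{proof}
We use induction on $\tau$. If $\tau$ is given by (T0), then both boxes $\bb(t,S_\ep)$ have an empty side. Use (T0) for both, and apply Lemma~\ref{lem:relations}~(\ref{it:mz}).

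Suppose $\tau$ is given by (T1), and say its single index $i$ lies in $I_1$. Since $f_i$ is in $\cB_0$, we have $S_1 = \ix(b_t)$, and so $S_2$ is empty. Take $\tau_1 = \tau$, use (T0) for $\tau_2$, and apply Lemma~\ref{lem:relations}~(\ref{it:unit}).

Suppose $\tau$ is given by (T2), from a cut $(u;T_1,T_2)$, a decomposition $I = J_1 \sqcup J_2$, and derivations $\sigma_1,\sigma_2$. Apply the inductive hypothesis to each $\sigma_\zeta$, using the cut induced by $(t;S_1,S_2)$ and the decomposition of $J_\zeta$ into the sets $I_\ep \cap J_\zeta$. This gives derivations $\sigma_{\ep\zeta}$ on $\bb_{\ep\zeta}$ with
\[
\val \sigma_\zeta = M_t \circ (\val \sigma_{1\zeta} \oplus \val \sigma_{2\zeta}).
\]
Let $\tau_\ep$ be formed from $\sigma_{\ep 1}$ and $\sigma_{\ep 2}$ by (T2), using the cut of $\bb(t,S_\ep)$ induced by $(u;T_1,T_2)$. The sink it derives becomes $(f_i)_{i \in I_\ep}$ after composition with the monomorphism $\iota$, so that sink is $(g_i)_{i \in I_\ep}$. The required equation is Lemma~\ref{lem:relations}~(\ref{it:mm}), precomposed with the sum of the four maps $\val \sigma_{\ep\zeta}$.
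\end{proof}

\begin{prop}\label{prop:independence}
Any two derivations $\tau$ and $\tau'$ of the same tiling have the same value.
\end{prop}
\begin{proof}
First suppose $\tau$ is atomic, and use induction on $\tau'$. If $\tau'$ is atomic, then the size of the index set shows that both use the same rule, and their values agree. Otherwise, $\tau'$ is formed by (T2) from some $\tau'_1$ and $\tau'_2$. Apply Lemma~\ref{lem:restriction} to $\tau$, with the cut and decomposition used in $\tau'$. This gives atomic derivations $\tau_\ep$ of the same sinks as $\tau'_\ep$. By induction $\val \tau_\ep = \val \tau'_\ep$, and hence $\val \tau = \val \tau'$.

For the general case, use induction on $\tau$. If $\tau$ is formed by (T2) from $\tau_1$ and $\tau_2$, apply Lemma~\ref{lem:restriction} to $\tau'$ with the cut and decomposition used in $\tau$. The inductive hypothesis for $\tau_1$ and $\tau_2$ completes the proof.
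\end{proof}

We may therefore write $\val(f_i)_{i}$ for the value of a tiling.

\section{The evaluation functor}\label{sec:evaluation}

\begin{lem}\label{lem:composition}
Suppose $(f_i \colon \ba_i \to \bb)_i$ is a tiling, and $(g_{ij})_j$ is a tiling of $\ba_i$ for each $i$. Then $(f_i g_{ij})_{i,j}$ is a tiling, and
\[
\val(f_i g_{ij})_{i,j} = \val(f_i)_i \circ \bigoplus_i \val(g_{ij})_j.
\]
\end{lem}
\begin{proof}
Use induction on a derivation of $(f_i)$. For (T0) there is nothing to prove. For (T2), apply the inductive hypothesis to the two halves and then use (T2) with the same cut.

For (T1), we have one morphism $f \colon \ba \to \bb$ in $\cB_0$ and a tiling $(g_j)$ of $\ba$. We prove this case, for all such $f$, by induction on a derivation of $(g_j)$. Case (T0) is Lemma~\ref{lem:push}~(\ref{it:pushz}), and case (T1) is functoriality of $\widehat{K}$. In case (T2), write $g_j = \iota g'_j$, where the $g'_j$ form tilings of the two halves of $\ba$. Lemma~\ref{lem:push}~(\ref{it:pushm}) gives $fg_j = \iota f^\ep g'_j$. By induction, the morphisms $f^\ep g'_j$ form a tiling of $\bb(t,T_\ep)$ with value $\widehat{K}f^\ep \circ \val(g'_j)_j$. Rule (T2) and the second equation of Lemma~\ref{lem:push}~(\ref{it:pushm}) now give the result.
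\end{proof}

\begin{defn}
A morphism of $\cF$ determines a sink on each box of its codomain, indexed by the corresponding fiber of the index function. Let $\cT$ consist of all objects of $\cF$ and those morphisms for which all these sinks are tilings.
\end{defn}

\begin{prop}\label{prop:evaluation}
The collection $\cT$ is a tight bimonoidal subcategory of $\cF$, and $\Gamma$ factors through it as a bimonoidal functor. For each bimonoidal functor $K \colon \cR \to \D$ with $\D$ tight, there is a strong bimonoidal functor
\[
U \colon \cT \to \D
\]
such that $U\Gamma = K$ as bimonoidal functors.
\end{prop}
\begin{proof}
Define $U$ on objects by $U(\ba_i)_i = \bigoplus_i \widehat{K}\ba_i$. On a morphism, define $U$ to be the sum of the values of its tilings. This is well defined by Proposition~\ref{prop:independence}. By (T1) and Lemma~\ref{lem:composition}, the collection $\cT$ is a subcategory containing $\Bij(\cB_0)$, and $U$ is a functor.

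The structure morphisms of $\cF$ and their inverses all lie in $\Bij(\cB_0)$. The restriction of $U$ to $\Bij(\cB_0)$ is the extension of $\widehat{K}$ in Lemma~\ref{lem:tight}~(\ref{it:sums}). It therefore has invertible constraints that satisfy the bimonoidal functor axioms. We must show that $\cT$ is closed under $\oplus$ and $\otimes$, and that these constraints are natural for all morphisms of $\cT$.

For $\oplus$, both claims follow from the definitions. For $\otimes$, it suffices by functoriality to treat $f \otimes 1$ and $1 \otimes f$. By distributivity, we may assume that $f$ is a single tiling $(f_i)$ and that the identity is that of a single box $\bc$. Append $\bc$ to every box in a derivation of $(f_i)$. The result is a derivation of $(f_i \otimes 1_{\bc})$. Up to canonical isomorphisms, each map $z$, $\widehat{K}g$, or $M_t$ in its value is the tensor product of the original map with the identity of $\widehat{K}\bc$. Induction on the derivation gives
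\[
U(f \otimes 1_{\bc}) \circ U^\otimes_2 = U^\otimes_2 \circ (Uf \otimes 1).
\]
Prepending $\bc$ gives the corresponding statements for $1_{\bc} \otimes f$.

The morphisms $\Gamma h$, $\mu$, and $\eta$ are tilings by (T1), with values $Kh$, $K^\otimes_2$, and $K^\otimes_0$. The morphism $\Gamma^\oplus_0$ is a tiling by (T0), with value $K^\oplus_0$. Finally, cutting $[a \oplus b]$ into its two summands shows that $\Gamma^\oplus_2$ is a tiling with value $K^\oplus_2$. Thus $\Gamma$ factors through $\cT$, and $U\Gamma = K$.
\end{proof}

\begin{thm}\label{thm:profile}
Parallel $G$-paths with the same profile have the same value in every interpretation in tight bimonoidal categories.
\end{thm}
\begin{proof}
Suppose given $G \colon \C \to \D$ and $v \colon X \to \ob \C$. The assignment $v$ extends to a strong monoidal functor $\cW \to \C$ by monoidal coherence \cite{ML,JS}. It then extends to a strong bimonoidal functor $E \colon \cR \to \C$ by Lemma~\ref{lem:tight}. Apply Proposition~\ref{prop:evaluation} to $K = GE$ to obtain a commutative square of bimonoidal functors.
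\[
\begin{tikzcd}
\cR \ar[r,"\Gamma"] \ar[d,"E"'] & \cT \ar[d,"U"] \\
\C \ar[r,"G"'] & \D
\end{tikzcd}
\]
Since $\cT$ is a bimonoidal subcategory of $\cF$, the value in $\cT$ of a $G$-path $p \colon P \to Q$ is $\pr{p}$. By Lemma~\ref{lem:transport}, its value in $\D$ is $\theta_Q^{-1} \circ U\pr{p} \circ \theta_P$.
\end{proof}

\section*{Part III: Applications to formal diagrams}

\section{Coherence via erasure}\label{sec:erasure}

Apply \eqref{eq:Khat} to the inclusion $\Inj(\cW) \to \Fam(\cW)$, and extend the result by coproducts. Since $\otimes$ preserves coproducts in each variable, this gives a strong bimonoidal functor
\[
\Pi \colon \cF \to \Fam(\cW), \qquad \Pi\ba = a_1 \otimes \dots \otimes a_m, \qquad \Pi(\beta,(f_t)) = (f_1 \otimes \dots \otimes f_n) \circ \beta.
\]
The composite $\Pi\Gamma$ is the inclusion $\cR \to \Fam(\cW)$, with identity constraints. The value of a $G$-path $p$ for this inclusion is $\dist{\er{p}}$. Lemma~\ref{lem:transport} therefore gives
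\begin{equation}\label{eq:Pi}
\dist{\er{p}} = \theta_Q^{-1} \circ \Pi\pr{p} \circ \theta_P \qquad \text{for } p \colon P \to Q.
\end{equation}

Call a box \emph{nondegenerate} if each of its sides contains a nonempty word. This includes the box with no sides.

\begin{lem}\label{lem:faithful}
Suppose $\ba$ is a nondegenerate box, and $f, f' \colon \ba \to \bb$ are morphisms of $\cB$ with $\Pi f = \Pi f'$. Then $f = f'$.
\end{lem}
\begin{proof}
Choose representatives $(\beta,(f_t))$ and $(\beta',(f'_t))$. In each side $a_s$, choose an index whose word $w_s$ is nonempty. These choices give an index of $\Pi\ba$. The common component of $\Pi f$ and $\Pi f'$ at that index is a morphism $w_1 \cdots w_m \to v_1 \cdots v_n$ in $\cW$, where $v_t$ is a word of $b_t$. It can be written as
\begin{equation}\label{eq:cable}
(\alpha_1 + \dots + \alpha_n)\,\overline{\beta} = (\alpha'_1 + \dots + \alpha'_n)\,\overline{\beta'}.
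\end{equation}
Here the bar denotes cabling by the lengths of the $w_s$, and $\alpha_t$ and $\alpha'_t$ are components of $f_t$ and $f'_t$.

The letters of $w_s$ are sent into $v_t$ exactly when $a_s$ is placed in the $t$th block. Since $w_s$ is nonempty, the two representatives place $a_s$ in the same block. In particular, they have the same block lengths $m_t$.

By \eqref{eq:cable}, a cabling of $\beta'\beta^{-1}$ is the block sum of the elements $(\alpha'_t)^{-1}\alpha_t$. Every cable is nonempty and lies within one block. Deleting all but one strand from each cable gives
\[
\beta'\beta^{-1} = \gamma_1 + \dots + \gamma_n \qquad \text{for some } \gamma_t \in \Lambda_{m_t}.
\]
By \eqref{eq:L-relation}, we may therefore assume $\beta' = \beta$. Then $\bigotimes_t f_t = \bigotimes_t f'_t$. The domain of every $f_t$ has a nonempty index set, so $f_t$ and $f'_t$ have the same index function for each $t$. They also have the same components, because block sum is injective. Thus $f = f'$.
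\end{proof}

\begin{prop}\label{prop:erasure}
Suppose $p, p' \colon P \to Q$ are $G$-paths. If $\pr{p} = \pr{p'}$, then $\dist{\er{p}} = \dist{\er{p'}}$. The converse holds when $P$ is nondegenerate.
\end{prop}
\begin{proof}
By \eqref{eq:Pi}, the distortions agree if and only if $\Pi\pr{p} = \Pi\pr{p'}$. This proves the first statement.

For the converse, each side of a box $\ba$ of $\pr{P}$ is $\dist{A}$ for some symbol $GA$ in $P$. Hence $\ba$ is nondegenerate, and in particular $\Pi\ba$ has a nonempty index set. The index function of $\Pi\pr{p}$ therefore determines the box of $\pr{Q}$ to which $\ba$ is sent. Lemma~\ref{lem:faithful} then shows that the components of $\pr{p}$ and $\pr{p'}$ at $\ba$ agree.
\end{proof}

\section{Non-invertible distributivity}\label{sec:flat}

In this section all paths and $G$-paths are forward. We write $p \equiv p'$ if $p$ and $p'$ have the same value in every interpretation whose functor is flat. Since $\Gamma$ is flat, this implies $\pr{p} = \pr{p'}$. An \emph{outer path} is a $G$-path consisting of outer edges. Theorem~\ref{thm:laplaza} applies to outer paths, with the symbols $GA$ as variables.

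We begin with codomains consisting of one symbol.

\begin{lem}\label{lem:single}
Suppose $P$ is a $G$-term and $B$ is a term over $X$.
\begin{enumerate}
\item\label{it:single-unique} If $k, k' \colon P \to GB$ satisfy $\dist{\er{k}} = \dist{\er{k'}}$, then $k \equiv k'$.
\item\label{it:single-exists} If $B$ is expanded, every morphism $\dist{\er{P}} \to \dist{B}$ in $\cR$ is $\dist{\er{k}}$ for some $k \colon P \to GB$.
\end{enumerate}
\end{lem}
\begin{proof}
Define a $G$-path $c_P \colon P \to G\er{P}$ by induction. For a symbol it is empty, and for $0$ or $1$ it is the constraint edge. For a sum or product of $P_1$ and $P_2$, it consists of $c_{P_1}$ and $c_{P_2}$ followed by the constraint edge. We claim that
\begin{equation}\label{eq:collapse}
c_{P'} \circ p \equiv G\er{p} \circ c_P \qquad \text{for every } p \colon P \to P'.
\end{equation}
It suffices to check one edge, and by naturality of the constraints we may ignore its outer context. For inner and constraint edges, the claim follows from the definition of $c$. For an outer edge, naturality reduces the claim to the case in which the arguments of the structure morphism are symbols. It is then one of the axioms in Definition~\ref{defn:functor}.

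Taking $P' = GB$ in \eqref{eq:collapse} gives $k \equiv G\er{k} \circ c_P$. Thus~(\ref{it:single-unique}) follows from Theorem~\ref{thm:laplaza} in $\C$. For~(\ref{it:single-exists}), choose a path $h \colon \er{P} \to B$ with the given distortion by Remark~\ref{rmk:expanded}, and put $k = Gh \circ c_P$.
\end{proof}

Suppose the occurrences of symbols in a $G$-term $Q$ are $GB_\omega$, for $\omega$ in a finite set. Write $Q[P_\omega]$ for the result of substituting a $G$-term $P_\omega$ for each occurrence. Given $G$-paths $k_\omega \colon P_\omega \to GB_\omega$, write $Q[k_\omega] \colon Q[P_\omega] \to Q$ for the $G$-path that performs them in some order. Its value does not depend on the order.

\begin{lem}\label{lem:normal}
For each $p \colon P \to Q$, there are $G$-paths $k_\omega \colon P_\omega \to GB_\omega$ and an outer path $s \colon P \to Q[P_\omega]$ such that
\[
p \equiv Q[k_\omega] \circ s.
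\]
If each $B_\omega$ is expanded, then each $P_\omega$ can be chosen to be expanded as a term over the symbols.
\end{lem}
\begin{proof}
Use induction on the length of $p$. For the empty path, take $P_\omega = GB_\omega$ and take all paths empty. Suppose the decomposition is given, and append one edge.

An inner edge is appended to the corresponding $k_\omega$. A constraint edge creates one new occurrence. For it, take the sum or product of the two previous paths $k_\omega$ followed by the constraint, or the constraint alone in the case of $0$ or $1$. An outer edge is moved before $Q[k_\omega]$ by naturality and appended to $s$. In this last case, a distributor duplicates some of the $k_\omega$, and a zero isomorphism discards some. The inverse of a zero isomorphism may create occurrences, and for these we take $k_\omega$ empty.

For the final statement, choose outer paths $d_\omega \colon P_\omega \to P'_\omega$ to expanded terms. Lemma~\ref{lem:single}~(\ref{it:single-exists}) gives $k'_\omega \colon P'_\omega \to GB_\omega$ with $\dist{\er{k'_\omega}} = \dist{\er{k_\omega}} \circ \dist{\er{d_\omega}}^{-1}$. Then $k_\omega \equiv k'_\omega d_\omega$ by Lemma~\ref{lem:single}~(\ref{it:single-unique}), and the $d_\omega$ can be appended to $s$.
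\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~\textup{(\ref{it:flat})}]
By flatness, the value of each inner or outer edge is a monomorphism. We may therefore postcompose $p$ and $p'$ with a common path of such edges. In this way we arrange that $Q$ is expanded as a term over the symbols, and that the term inside each of its symbols is expanded. Write
\[
Q = \bigoplus_j Q_j, \qquad Q_j = \bigotimes_t GB_{jt}.
\]
By Proposition~\ref{prop:erasure}, we have $\pr{p} = \pr{p'}$. By Lemma~\ref{lem:normal}, we can write
\[
p \equiv Q[k_{jt}] \circ s, \qquad p' \equiv Q[k'_{jt}] \circ s',
\]
where the domains $P_{jt}$ of $k_{jt}$ and $P'_{jt}$ of $k'_{jt}$ are expanded. We will construct outer paths $r_j \colon Q_j[P_{jt}] \to Q_j[P'_{jt}]$ such that
\begin{equation}\label{eq:goal}
Q_j[k'_{jt}] \circ r_j \equiv Q_j[k_{jt}] \quad \text{for each } j, \qquad \text{and} \qquad \Bigl( \bigoplus_j r_j \Bigr) \circ s \equiv s'.
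\end{equation}
These relations imply $p \equiv p'$.

Let $I_{jt}$ be the set of summands of $P_{jt}$, which is empty when $P_{jt} = 0$. Consider the distortion of $s$ with the symbols as variables. It matches the monomials of $P$ bijectively with the pairs $(j,(i_t))$, where $(i_t) \in \prod_t I_{jt}$. For each such pair it also gives an element $\beta$, which carries that monomial of $P$ to the product of the summands $i_t$. We use primes for the corresponding data of $s'$.

Call $j$ \emph{void} if some $I_{jt}$ is empty. This happens exactly when $j$ is not in the image of the index function of $\pr{p}$. Hence the same indices are void for $p$ and for $p'$.

\begin{description}
\item[Void summands:]
Suppose $P_{jt} = 0$. Then $\dist{B_{jt}}$ is empty, so $B_{jt} = 0$. By Lemma~\ref{lem:single}, the path $k_{jt}$ is equivalent to the constraint edge $0 \to G0$. Naturality of the zero isomorphisms gives
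\[
Q_j[k_{jt}] \equiv z_t \circ e,
\]
where $e \colon Q_j[P_{jt}] \to 0$ consists of zero isomorphisms and $z_t \colon 0 \to Q_j$ is defined as in Definition~\ref{defn:merge}. Similarly, $Q_j[k'_{jt}] \equiv z_u \circ e'$ for some $u$. The proof of Lemma~\ref{lem:relations}~(\ref{it:zz}) uses no distributors, so by Theorem~\ref{thm:laplaza} it also shows $z_t \equiv z_u$. Thus $r_j = (e')^{-1} e$ satisfies the first relation in \eqref{eq:goal}.

\item[Matching the other summands:]
Suppose $j$ is not void. Each summand of $P_{jt}$ is then part of a rearranged monomial of $P$, so $P_{jt}$ is nondegenerate. The profile $\pr{k_{jt}}$ is a sink $(g_i)_{i \in I_{jt}}$ on the box with single side $\dist{B_{jt}}$. By \eqref{eq:Pi}, the morphism $\Pi\pr{k_{jt}}$ has a bijective index function. Hence the images of the $g_i$ partition $\ix\dist{B_{jt}}$, and by nondegeneracy they are nonempty.

The component of $\pr{p}$ at the monomial matched with $(j,(i_t))$ is
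\[
f = \Bigl( \bigotimes_t g_{i_t} \Bigr) \circ \beta,
\]
and $\im_t f$ is the image of $g_{i_t}$. Thus $\pr{p}$ determines these partitions, and it determines which parts are matched with each monomial of $P$. Since $\pr{p} = \pr{p'}$, we can identify $I_{jt}$ with $I'_{jt}$ so that $s$ and $s'$ match the monomials of $P$ with the same pairs.

\item[Matching their factors:]
Fix a tuple $(i_t)$. Then $(\bigotimes_t g_{i_t}) \circ \beta = (\bigotimes_t g'_{i_t}) \circ \beta'$ in $\cB$. Each morphism to a box with one side has a representative whose element of $\Lambda_m$ is the identity. Using these representatives, \eqref{eq:L-relation} gives elements $\gamma_t$ such that
\begin{equation}\label{eq:gamma}
\beta' = (\gamma_1 + \dots + \gamma_n)\beta \qquad \text{and} \qquad g_{i_t} = g'_{i_t} \circ \gamma_t.
\end{equation}
By the first equation, $\gamma_t$ carries the word of symbols in the summand $i_t$ of $P_{jt}$ to the word in the summand $i_t$ of $P'_{jt}$. The morphism $\Pi g'_{i_t}$ is a monomorphism, so the second equation determines $\Pi\gamma_t$. By Lemma~\ref{lem:faithful}, it determines $\gamma_t$. Therefore $\gamma_t$ depends only on $j$, $t$, and $i_t$, and not on the rest of the tuple.

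By Remark~\ref{rmk:expanded}, there is an outer path $r_{jt} \colon P_{jt} \to P'_{jt}$ that realizes the identification of $I_{jt}$ with $I'_{jt}$ and these elements $\gamma_t$. The second equation of \eqref{eq:gamma} says that $\pr{k'_{jt} r_{jt}} = \pr{k_{jt}}$. Hence $k'_{jt} r_{jt} \equiv k_{jt}$, by Proposition~\ref{prop:erasure} and Lemma~\ref{lem:single}. Thus $r_j = \bigotimes_t r_{jt}$ satisfies the first relation in \eqref{eq:goal}.
\end{description}

It remains to compare the outer paths $(\bigoplus_j r_j) \circ s$ and $s'$. Void summands contribute no monomials. On the other summands, the two paths have the same matching of monomials by construction, and the same elements of $\Lambda_m$ by the first equation of \eqref{eq:gamma}. Theorem~\ref{thm:laplaza} in $\D$ now gives the second relation in \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
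An automorphism of $\dist{\er{P}}$ fixes each index, because distinct monomials have distinct sets of variables. Its components are identities, because no monomial repeats a variable. Since $\cR$ is a groupoid, there is at most one morphism $\dist{\er{P}} \to \dist{\er{Q}}$. Hence Theorem~\ref{thm:main} applies.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Braided functors]
In the braided variant, let $\xi$ denote the multiplicative braiding, and consider $G$-paths
\[
(Ga \oplus Gb) \otimes Gx \otimes Gy \longrightarrow G(xy) \otimes G(a \oplus b).
\]
Let $p$ apply $G^\oplus_2 \otimes G^\otimes_2$ and then $\xi$. In the tight case, let $p'$ distribute, move each of $Ga$ and $Gb$ past $Gx$ and then past $Gy$ using $\xi$, apply $G^\otimes_2$ in both summands, extract the factor $G(xy)$, and apply $G^\oplus_2$.

On each of the monomials $axy$ and $bxy$, both erasures pass the first strand across the other two. Hence $p$ and $p'$ have the same value by Theorem~\ref{thm:main}. If one of the four crossings in $p'$ is replaced by the opposite crossing, then one of the two braids changes. The resulting diagram fails to commute for the identity functor of $\cR$.
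\end{example}

\begin{example}[A degenerate diagram that commutes]
There are two $G$-paths
\[
(G0 \otimes G0) \oplus (G0 \otimes G0) \longrightarrow G0 \otimes G0.
\]
One extracts the common left factor and applies $G0 \oplus G0 \to G(0 \oplus 0) \cong G0$ on the right. The other does the same with the sides exchanged. The domain is degenerate, so Theorem~\ref{thm:main} does not apply. However, both profiles consist of two copies of the identity of the box $[0,0]$. By Theorem~\ref{thm:complete}, the paths agree for every bimonoidal functor between tight categories.
\end{example}

\begin{example}[Degenerate diagrams that do not commute]
Each of the following pairs has equal distortions after erasure. In each, a different part of the profile tells the two paths apart.
\begin{itemize}
\item The two paths $G0 \to G0 \oplus G0$ that insert $G^\oplus_0$ on either side differ in the index function of the profile.
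\item Lewis's two paths $G1 \to G1 \otimes G1$ have the same index function. Their components $[1] \to [1,1]$ have block lengths $(1,0)$ and $(0,1)$.
\item The two paths of Non-Example~\ref{nonex:intro} have the same index function and the same block lengths. Their components $[0,x] \to [0,x \oplus x]$ use the two different inclusions of $x$ into $x \oplus x$.
\end{itemize}
\end{example}

\end{document}
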